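\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\begin{document}

\centerline{\bf How Much Collapse Does a Fact Require?}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

{\small ABSTRACT. It is shown exactly how determinate an instrument can be before it is read. Kastner has argued that Bohr, allowing only unitary evolution, had no grounds for ascribing a value to his diaphragm, and later no-go theorems support her in the case of pure states. Here the instrument may undergo any dynamics and end in any state $\rho$, and the value may be any variable whatever. Assume that outcomes are absolute and that free choices are uncorrelated with events outside their future light cones. Then a joint distribution of the value and the recorded pointer reading is compatible with the quantum predictions for all later experiments if and only if it arises from a decomposition of $\rho$ into an ensemble. For a laboratory prepared in a pure state, the possible facts therefore have precisely the statistics of the collapses that its dynamics can contain. Sharp limits on determinacy follow for every degree of partial collapse.}

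\head{1. Introduction.}

In ``Beyond Complementarity'' [1], Kastner finds a dilemma in Bohr's reply [2] to Einstein, Podolsky and Rosen [3]. Once a particle S is entangled with a movable diaphragm D, the formalism treats the two alike. Bohr nevertheless has to regard the uncertainty about D as ignorance of a determinate value, while denying this of S. So he must either equivocate or take the classical world for granted. Kastner traces the difficulty to the assumption that evolution is always unitary,\footnote{For a recent reading of Bohr as a no-collapse theorist, see Dorato and Faye [4]. Nothing below depends on the historical question.} and recommends a physical collapse.

Her argument leaves two questions open. First, it shows that the formalism gives no reason to assign D a value, but not that a value cannot be added, as it is in the interpretations studied by Bub [5]. Second, it compares no collapse with complete collapse. In actual models, including that of Ghirardi, Rimini and Weber [6] and the transactional model Kastner favors [7], collapse is gradual or chancy, and some coherence survives. How determinate can D be then?

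Much is known about the first question. The insolubility theorems [8, 9] show that ignorance of the apparatus's quantum state cannot explain outcomes under unitary evolution, although they do not cover added variables. Building on Brukner [10], Bong et al.\ [11] proved the Local Friendliness theorem: unitary evolution of an observer, absolute outcomes and a weak locality condition are jointly inconsistent (see [12] for later developments). The sharpest quantitative results known to me are those of Colbeck and Renner [13] (see also Leegwater [14]) and of Moreno et al.\ [15]. The former show that, for a pure state and an isometric measurement interaction, no variable compatible with free choice improves on the Born probabilities. The latter introduce two measures of the non-absoluteness of an outcome, and show that a maximally entangled pair drives both to their maximum.

On the second question, the chained Bell inequalities used in [13, 15] give bounds when the correlations are imperfect, and Rivlin, Engineer and Baumann [16] have studied particular decohering laboratories numerically. I know of no general answer. Nor can one be had by purifying the state and applying [13]. That argument requires measurements on the purifying system, and after a real collapse there is no such system. Indeed its conclusion is false for a collapsed state.

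The purpose of this paper is to give a necessary and sufficient condition, valid for every state and any finite number of pointer values. Section 2 states it and Section 3 proves it. Section 4 examines the assumptions. Section 5 recovers the unitary case as one endpoint and obtains the exact limits on determinacy between that endpoint and complete collapse.

\head{2. Bohr's free choice and the status of the diaphragm.}

Bohr's arrangement, in the generality needed here, has four steps.

1. A measurement interaction takes place in a laboratory L. Nothing is assumed about its dynamics. It leaves L with a density operator $\rho$ on a separable Hilbert space $\mathcal H$. The pointer is described by nonzero orthogonal projections $\Pi_1,\dots,\Pi_M$ summing to $1$.

2. The pointer is recorded in an $M$-level system R, which is carried far away. The joint state is $J\rho J^\dagger$, where
\begin{equation}
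J\psi=\sum_k \Pi_k\psi\otimes\ket{k}.
\end{equation}
In Bohr's own case no separate recording is needed. His entangled state has the form $\sum_k a_k\ket{Q_k}\ket{q_k}$ ([1], eq.\ (3)), so that L is the diaphragm and R is the departing particle.

3. The keeper of R chooses between `position', the basis $\ket{k}$, with result $K_R$, and `momentum', the basis $\ket{f_s}=M^{-1/2}\sum_k e^{2\pi i sk/M}\ket{k}$, with result $s$. Note for later use that
\begin{equation}\label{Us}
(1\otimes\bra{f_s})J=M^{-1/2}U_s,\qquad U_s=\sum_k e^{-2\pi i sk/M}\,\Pi_k ,
\end{equation}
and that $U_s$ is a unitary commuting with every $\Pi_k$.

4. At spacelike separation from step 3, an experimenter chooses either to read the pointer, with result $K$, or to do something else with L.

By an \textit{experiment} I mean a specification of that `something else'. It consists of finitely many quantum operations and finite-outcome measurements, at given spacetime locations, on L and on independently prepared ancillas. Each may depend on a further free choice.

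Now suppose that there is some fact about L before any of these choices is made. Represent it by a variable $C$ with finitely many values. It might be the true position of D, a value selected by a modal rule, or the experience of an observer inside L. It need not correspond to any operator. A \textit{model} of an experiment is an account of $C$ satisfying three assumptions.

(A1) \textit{Absoluteness.} In each run, $C$ and the outcomes of the measurements actually performed have single values. Thus they have a joint distribution for each combination of choices.

(A2) \textit{Local Agency.} The joint distribution of $C$ and any set of outcomes is unchanged if one alters choices that have none of those outcomes in their future light cones.

(A3) \textit{Quantum predictions.} When $C$ is ignored, the outcomes have the distribution predicted from $J\rho J^\dagger$.

The first two are the Local Friendliness assumptions in the formulation of Cavalcanti and Wiseman [17], applied to any number of parties. Neither determinism nor Bell's factorizability is assumed. Nor do I require that $C=K$. The object of study is the distribution
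\begin{equation}
p(c,k)=\Pr(C=c,\,K=k\mid \text{the pointer is read}),
\end{equation}
which says how far the reading reveals something that was already so. By (A2) it does not depend on the choice in step 3.

An \textit{ensemble} for $\rho$ is a finite family of positive operators $\sigma_c$ with $\sum_c\sigma_c=\rho$.

\medskip
\noindent{\bf Theorem.} \textit{(a) For every $\varepsilon>0$ there is an experiment such that, for each of its models, some ensemble for $\rho$ satisfies}
\begin{equation}\label{main}
\sum_{c,k}\big|\,p(c,k)-\Tr\sigma_c\Pi_k\,\big|\le\varepsilon .
\end{equation}
\textit{The experiment does not depend on the number of values of $C$. If $\mathcal H$ is finite-dimensional, it does not depend on $\rho$ either.}

\textit{(b) For every ensemble for $\rho$, every experiment has a model in which $p(c,k)=\Tr\sigma_c\Pi_k$.}

\textit{(c) Call $p$ admissible if every experiment has a model with that $p$. Then $p$ is admissible if and only if there are positive operators $E_c$, summing to $1$, such that}
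\begin{equation}\label{exact}
p(c,k)=\Tr\sigma_c\Pi_k,\qquad \sigma_c=\sqrt\rho\,E_c\sqrt\rho .
\end{equation}

Part (b) is immediate. Draw $c$ with probability $\Tr\sigma_c$, independently of all choices, and use the quantum predictions for the state $\sigma_c/\Tr\sigma_c$. Then (A3) holds by linearity, and (A2) holds because quantum operations do not signal outside the light cone. The substance is in part (a), which says that no added variable can do better than this ordinary ignorance interpretation.

\head{3. Analysis of an extended thought experiment.}

One would like to attach a density operator to each value of $C$ by means of Gleason's theorem [18]. But that theorem assumes that probabilities are independent of the measurement context, and derivations of quantum correlations from no-signalling such as [19] assume the same at each site. A follower of Bohr would refuse the assumption, since for him everything may depend on the whole arrangement.

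I therefore obtain context independence from (A2). The state of L is spread over distant stations so that commuting Pauli observables are read at disjoint sets of stations. Distributing a state by a code is an idea found in DiVincenzo and Peres [20] and in Fitzsimons and Vidick [21], who use it against local hidden variables and against quantum provers, respectively. The code below combines two standard devices: one qubit for each anticommuting pair, and averaging over a finite group.

\medskip
\noindent{\bf Lemma 1.} \textit{Let $O_1,\dots,O_m$ be Hermitian unitaries on a space $\mathcal G$, any two of which commute or anticommute. There are a register of qubits $\mathcal Q$, an isometry $V:\mathcal G\to\mathcal Q\otimes\mathcal G$, and products $\tilde O_i$ of Pauli operators $X$ and $Z$ on distinct qubits of $\mathcal Q$, such that}
\begin{equation}\label{inter}
(\tilde O_i\otimes1)V=VO_i .
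\end{equation}
\textit{If $i\ne j$ and $O_i$ commutes with $O_j$, then $\tilde O_i$ and $\tilde O_j$ act on disjoint sets of qubits.}

\medskip
\noindent\textit{Proof.} Take a qubit $(i)$ for each $i$, and a qubit $(i,j)$ for each anticommuting pair with $i<j$. Put
\[
\tilde O_i=X_{(i)}\prod_{j>i}X_{(i,j)}\prod_{h<i}Z_{(h,i)},
\]
where the products run over the pair qubits that exist. Two distinct such operators share no qubit if the corresponding $O$'s commute. Otherwise they share exactly one, on which they act as $X$ and $Z$. So the $\tilde O_i$ square to $1$ and have the same commutation signs as the $O_i$.

For $u\in\{0,1\}^m$ write $O^u=O_1^{u_1}\cdots O_m^{u_m}$, and likewise $\tilde O^u$. Define
\[
V\psi=2^{-m/2}\sum_u\tilde O^u\ket{0\cdots0}\otimes(O^u)^\dagger\psi .
\]
The vectors $\tilde O^u\ket{0\cdots0}$ are orthonormal, because qubit $(i)$ displays $u_i$. Hence $V$ is an isometry.

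Fix $i$, and let $u'$ be $u$ with its $i$th bit flipped. Then $O_iO^u=\lambda O^{u'}$ and $\tilde O_i\tilde O^u=\lambda\tilde O^{u'}$ with the same sign $\lambda$. The first relation gives $\lambda(O^u)^\dagger=(O^{u'})^\dagger O_i$. Therefore $\tilde O_i\otimes 1$ turns term $u$ of $V\psi$ into term $u'$ of $VO_i\psi$, which proves (\ref{inter}). $\square$

\medskip
The second lemma transfers an ensemble from one operator to a nearby one. Here $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\medskip
\noindent{\bf Lemma 2.} \textit{Let $\rho$ be a density operator, and let positive operators $\beta_c$ sum to an operator $\rho'$ of finite rank. Then there are positive $E_c$, summing to $1$, for which $\sigma_c=\sqrt\rho\,E_c\sqrt\rho$ satisfies}
\[
\sum_{c,k}|\Tr(\beta_c-\sigma_c)\Pi_k|\le\big(1+\sqrt{\Tr\rho'}\big)\,\|\rho-\rho'\|_1^{1/2}.
\]

\noindent\textit{Proof.} Let $a=\sqrt{\rho'}$ and $b=\sqrt\rho$. Put $E_c=a^{-1}\beta_ca^{-1}$ on the support of $a$, and add the projection onto the kernel of $a$ to one of the $E_c$. Then $\beta_c=aE_ca$, and
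\begin{align*}
|\Tr(\beta_c-\sigma_c)\Pi_k|&=\Big|\,\|E_c^{1/2}a\Pi_k\|_2^2-\|E_c^{1/2}b\Pi_k\|_2^2\,\Big|\\
&\le\|E_c^{1/2}(a-b)\Pi_k\|_2\,\big(\|E_c^{1/2}a\Pi_k\|_2+\|E_c^{1/2}b\Pi_k\|_2\big).
\end{align*}
By the Cauchy--Schwarz inequality, the sum over $c$ and $k$ is at most $\|a-b\|_2(\|a\|_2+\|b\|_2)$. The Powers--St{\o}rmer inequality [22] states that $\|a-b\|_2^2\le\|a^2-b^2\|_1$ for positive $a$ and $b$, and this completes the proof. $\square$

\medskip
Context independence for Pauli observables is not yet enough. It is also satisfied by the operators in the $\Lambda$ polytopes of Zurel, Okay and Raussendorf [23], and these need not be positive. To force positivity I project L and an ancilla onto a maximally entangled state, as in Buscemi's games with quantum inputs [24]. There the ancillas are trusted. Here they might be correlated with $C$, so I use many copies and average over them, in the spirit of de Finetti arguments [25].

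\medskip
\noindent{\bf The experiment.} We may take $\varepsilon\le1$. Suppose first that $\mathcal H$ is finite-dimensional. Embed it in the space of $n$ qubits, of dimension $d=2^n$, so that each $\Pi_k$ is diagonal in the computational basis $\ket{z}$. Assign any unused basis vectors to $\Pi_1$. Let $P$ range over the $d^2$ tensor products of $1,X,Y,Z$, so that $\Tr PP'=d\,\delta_{PP'}$.

Fix
\begin{equation}\label{par}
\theta=\frac{\varepsilon^2}{32\,d^{3/2}},\qquad N\ge\frac{1024\,d^4\,|T|}{\varepsilon^4},
\end{equation}
where $T$ is a finite set of unit vectors such that every unit vector $\phi$ has some $t\in T$ with $\big\|\ket{\phi}\bra{\phi}-\ket{t}\bra{t}\big\|_2\le\theta$. Such a set exists by compactness.

The alternative to reading the pointer is to \textit{encode}. For each $t\in T$ and $r=1,\dots,N$, the experimenter prepares an $n$-qubit ancilla $(t,r)$ in the complex conjugate state $\bar t$. She applies the isometry of Lemma 1 to L and the ancillas, for the following list of observables:
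\[
A_P=P\ \text{on L},\qquad B_{Ptr}=P^{\mathsf T}\ \text{on ancilla }(t,r),\qquad W_{Ptr}=A_PB_{Ptr}.
\]
Since $P^{\mathsf T}=\pm P$, any two of these commute or anticommute.

She then sends each qubit of $\mathcal Q$ to its own station, where a free choice is made between measuring $X$ and measuring $Z$. The stations act at spacelike separation from one another. The record R is far enough away for step 3 to be spacelike separated from all of this.

If each station on which $\tilde O_i$ acts measures the corresponding factor of $\tilde O_i$, call the product of their results the \textit{value} of $O_i$. Write $a_P$, $b_{Ptr}$, $w_{Ptr}$ for these values, which are $\pm1$. By Lemma 1, for any commuting subfamily of the list there is a setting of the stations that yields all its values at once. By (\ref{inter}) and (A3), these values and the outcome at R are distributed as if the subfamily had been measured directly.

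\medskip
\noindent\textit{Proof of part (a).} Take any model of this experiment. In steps 1 to 3 the keeper of R measures momentum. Let $G=(C,s)$, and let $1_g$ be the indicator of the event $G=g$.

\textit{Step 1. Each value of $G$ defines an operator.} For an observable $O$ in the list, put
\[
\mu_g(O)=\Ex[\,1_g\cdot\text{value of }O\,].
\]
The value of $O$ is computed from a fixed set of stations with fixed settings. The remaining stations' choices are spacelike separated from those stations and from $s$. By (A2), $\mu_g(O)$ is thus the same in every setting that yields a value of $O$. Likewise $\Pr(G=g)$ is independent of the stations' choices. Define the Hermitian operator
\begin{equation}
\alpha_g=\frac1d\sum_P\mu_g(A_P)\,P .
\end{equation}
Since $|\mu_g(A_P)|\le\Pr(G=g)$, we have
\begin{equation}\label{norm}
\|\alpha_g\|_2\le\sqrt d\,\Pr(G=g).
\end{equation}
By (A3) and (\ref{Us}), $\sum_c\mu_{(c,s)}(A_P)=M^{-1}\Tr(U_s\rho U_s^\dagger P)$ for every $P$. Hence
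\begin{equation}\label{sum}
\sum_c\alpha_{(c,s)}=M^{-1}U_s\rho U_s^\dagger .
\end{equation}

\textit{Step 2. These operators are nearly positive.} Fix $t$ and $r$. The $d^2$ observables $W_{Ptr}$ commute with one another, and their sum is
\[
\sum_PP\otimes P^{\mathsf T}=d\sum_{z,z'}\ket{zz}\bra{z'z'}\ \ge\ 0 .
\]
In a setting that yields all their values, $\sum_Pw_{Ptr}$ is an eigenvalue of this operator with probability one, by (A3). Multiplying by $1_g$ and taking the expectation gives
\begin{equation}\label{pos}
\sum_P\mu_g(W_{Ptr})\ge0 .
\end{equation}

Now fix $P$ instead. The observables $A_P$, $B_{Ptr}$ and $W_{Ptr}$, for all $t$ and $r$, commute. Let $\Ex_P$ denote expectation in a setting that yields all their values. By (A3), $w_{Ptr}=a_Pb_{Ptr}$ with probability one, and the $b_{Ptr}$ are independent with means $\bra{\bar t}P^{\mathsf T}\ket{\bar t}=\bra{t}P\ket{t}$. (No independence is claimed conditional on $G$.) Put
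\[
\xi_{Pt}=\frac1N\sum_rb_{Ptr}-\bra{t}P\ket{t} .
\]
Then $\Ex_P\,\xi_{Pt}^2\le1/N$, and so
\begin{equation}\label{lln}
\Ex_P\max_t|\xi_{Pt}|\le\Big(\sum_t\Ex_P\,\xi_{Pt}^2\Big)^{1/2}\le\sqrt{|T|/N}.
\end{equation}
The relation $w_{Ptr}=a_Pb_{Ptr}$ gives
\begin{equation}\label{fac}
\frac1N\sum_r\mu_g(W_{Ptr})=\mu_g(A_P)\bra{t}P\ket{t}+\Ex_P[\,1_g\,a_P\,\xi_{Pt}\,].
\end{equation}

By step 1, the numbers $\mu_g(W_{Ptr})$ in (\ref{pos}) and in (\ref{fac}) are the same, although they come from different settings. Summing (\ref{fac}) over $P$ therefore yields, for every $t\in T$,
\[
\bra{t}\alpha_g\ket{t}\ge-e_g,\qquad e_g=\frac1d\sum_P\Ex_P\big[\,1_g\max_{t'}|\xi_{Pt'}|\,\big].
\]
By (\ref{norm}) and the choice of $T$, every unit vector $\phi$ then satisfies $\bra{\phi}\alpha_g\ket{\phi}\ge-\eta_g$, where $\eta_g=e_g+\theta\sqrt d\,\Pr(G=g)$. Put $\eta=\sum_g\eta_g$. Using (\ref{lln}) and (\ref{par}), we have shown that
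\begin{equation}\label{eta}
\alpha_g+\eta_g1\ge0,\qquad d\eta\le d^2\sqrt{|T|/N}+\theta d^{3/2}\le\varepsilon^2/16 .
\end{equation}

\textit{Step 3. They give the statistics of the encoded pointer.} The diagonal $P$ are the strings $Z^y=Z^{y_1}\otimes\cdots\otimes Z^{y_n}$ with $y\in\{0,1\}^n$. Fix a setting that yields the values of all the $A_{Z^y}$. By (A3), with probability one there is a unique string $\zeta$ such that $a_{Z^y}=(-1)^{y\cdot\zeta}$ for all $y$. The indicator of $\zeta=z$ is then $d^{-1}\sum_y(-1)^{y\cdot z}a_{Z^y}$. The other $P$ have zero diagonal, so
\[
\Pr(G=g,\,\zeta=z)=\bra{z}\alpha_g\ket{z} .
\]
Let $K'$ be the pointer value to which $\ket{\zeta}$ belongs. Then
\begin{equation}\label{Kp}
\Pr(C=c,\,K'=k\mid\text{encode, momentum})=\sum_s\Tr\alpha_{(c,s)}\Pi_k .
\end{equation}

\textit{Step 4. The record ties the encoded pointer to the direct reading.} Keep the station setting of step 3. Then
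\begin{align*}
p(c,k)&=\Pr(C=c,\,K=k\mid\text{read, position})\\
&=\Pr(C=c,\,K_R=k\mid\text{read, position})&&\text{by (A3)}\\
&=\Pr(C=c,\,K_R=k\mid\text{encode, position})&&\text{by (A2)}\\
&=\Pr(C=c,\,K'=k\mid\text{encode, position})&&\text{by (A3)}\\
&=\Pr(C=c,\,K'=k\mid\text{encode, momentum})&&\text{by (A2)}.
\end{align*}
Here (A3) is used only for the perfect correlations $K=K_R$ and $K'=K_R$. So $p(c,k)$ equals the right side of (\ref{Kp}).

\textit{Step 5. The ensemble.} Define
\[
\beta_c=\sum_sU_s^\dagger\big(\alpha_{(c,s)}+\eta_{(c,s)}1\big)U_s .
\]
These operators are positive by (\ref{eta}), and they sum to $\rho+\eta1$ by (\ref{sum}). Since $U_s$ commutes with $\Pi_k$, step 4 gives
\[
\Tr\beta_c\Pi_k=p(c,k)+\sum_s\eta_{(c,s)}\Tr\Pi_k .
\]
The last term, summed over $c$ and $k$, is $d\eta$. Lemma 2, with $\rho'=\rho+\eta1$, now supplies an ensemble for $\rho$ such that
\[
\sum_{c,k}|p(c,k)-\Tr\sigma_c\Pi_k|\le d\eta+\big(1+\sqrt{1+d\eta}\big)\sqrt{d\eta}\le4\sqrt{d\eta}\le\varepsilon .
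\]
Because $\rho$ is supported in $\mathcal H$, the $E_c$ may be compressed to $\mathcal H$ without changing the $\sigma_c$.

\textit{Step 6. Infinite dimensions.} Let $F$ be a projection of finite rank that commutes with every $\Pi_k$, and let $\chi_k$ be a unit vector in the range of $F\Pi_k$. Consider the channel
\[
\mathcal C(\tau)=F\tau F+\sum_k\Tr[(1-F)\Pi_k\tau]\;\ket{\chi_k}\bra{\chi_k}.
\]
As $F$ increases to $1$, the state $\rho_0=\mathcal C(\rho)$ tends to $\rho$ in trace norm. Choose $F$ so that $\|\rho-\rho_0\|_1\le\varepsilon^2/16$.

Let the encoding begin with $\mathcal C$, and continue with the experiment above for the range of $F$ and accuracy $\varepsilon/2$. Since $\mathcal C(\Pi_k\rho\Pi_l)=\Pi_k\rho_0\Pi_l$, the channel turns $J\rho J^\dagger$ into $J\rho_0J^\dagger$. The predictions for a direct reading are also the same for the two states, because $\Tr\rho\Pi_k=\Tr\rho_0\Pi_k$. Any model is therefore a model of the finite-dimensional experiment on $\rho_0$, and $p$ is within $\varepsilon/2$ of the statistics of an ensemble for $\rho_0$. Lemma 2 transfers this ensemble to $\rho$ at a further cost of at most $\varepsilon/2$. $\square$

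\medskip
\noindent\textit{Proof of part (c).} A distribution of the form (\ref{exact}) is admissible by (b). Conversely, the proof of (a) shows that an admissible $p$ is a limit of distributions of that form. The families $(E_c)$ form a compact set in the weak$^*$ topology, and $\Tr(E_c\sqrt\rho\,\Pi_k\sqrt\rho)$ is continuous in that topology. So the distributions (\ref{exact}) form a closed set, which contains $p$. $\square$

\head{4. The role of the assumptions.}

Some premise such as (A2) is indispensable. Bohm's theory [26] has unitary evolution and determinate pointer positions, and it gives up (A2). Everettian and relational views give up (A1). Thus the claim that determinacy requires collapse holds only conditionally, and the theorem leaves these alternatives standing.

The record is indispensable too. Without R, one could distribute $C$ according to the Born weights, set $K=C$ when the pointer is read, and otherwise generate the quantum statistics independently of $C$. That would satisfy all three assumptions. It is Bohr's own choice between position and momentum, used in step 4 of the proof, that rules it out.

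Assumption (A3) takes the later operations to be ideal, but the conclusion is stable under small errors. Fix the experiment and the number of values of $C$. Then there is a $\delta>0$ such that (\ref{main}) holds with $2\varepsilon$ whenever the probabilities in (A3) are correct to within $\delta$. Otherwise there would be a sequence of counterexamples with $\delta\to0$, and a convergent subsequence would contradict part (a). The number of stations is enormous, however, and I make no claim of feasibility. Whether a fixed number of parties would suffice is left open.

Finally, $\rho$ is the state of everything that can in principle be brought under control. Decoherence inside L makes no difference, since the internal environment is encoded with the rest. But the theorem does not distinguish a true collapse from the loss of a system that no operation could ever retrieve. A defender of unitarity who keeps (A1) and (A2) can therefore have facts by postulating an absolute limit on what can be done to an instrument. This is a precise version of the second horn of Kastner's dilemma, on which the classical domain is primitive.

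\head{5. Beyond the dilemma.}

Five consequences follow. In each, the fact $C$ is assumed to have an admissible distribution.

1. \textit{A value that the reading always reveals is possible if and only if $\rho=\sum_k\Pi_k\rho\Pi_k$.} If $C=K$ with certainty, then $\Tr\sigma_c\Pi_k=0$ for $k\ne c$. Positivity gives $\sigma_c=\Pi_c\sigma_c\Pi_c$, so $\rho$ is block diagonal. Conversely, take $\sigma_k=\Pi_k\rho\Pi_k$. The state must thus be of the kind produced by von Neumann's Process 1. Call such operators \textit{collapsed}.

2. \textit{A faithful unitary measurement of a pure state reveals nothing about any prior fact, however mixed the apparatus.} Let $\rho=U(\ket{\psi}\bra{\psi}\otimes\omega)U^\dagger$, where $\omega$ is the initial state of the apparatus, and let the measured observable have spectral projections $\pi_k$. Faithfulness means that every input in the range of $\pi_k$ gives reading $k$ with certainty. By linearity, $\Pi_kU(\psi\otimes\varphi)=U(\pi_k\psi\otimes\varphi)$ for all $\varphi$ in the support of $\omega$. Any $\sigma_c$ between $0$ and $\rho$ has the form $U(\ket{\psi}\bra{\psi}\otimes\omega_c)U^\dagger$ with $0\le\omega_c\le\omega$. Hence
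\[
p(c,k)=\Tr\omega_c\cdot\|\pi_k\psi\|^2 ,
\]
and $C$ is independent of $K$. For pure $\omega$ this is the conclusion of Colbeck and Renner [13]. It also sharpens Kastner's objection: under (A1)--(A3), a value added to the unitarily evolving diaphragm would have no statistical bearing on what is later seen.

The remaining consequences concern the ground between these two extremes.

3. \textit{Facts have exactly the statistics of collapses.} Let L start in a pure state $\Psi$ and evolve by any quantum channel $\mathcal E$. Then $p$ is admissible if and only if
\begin{equation}\label{inst}
p(c,k)=\Tr\big[\Pi_k\,\mathcal E_c(\ket{\Psi}\bra{\Psi})\big]
\end{equation}
for some completely positive maps $\mathcal E_c$ with $\sum_c\mathcal E_c=\mathcal E$. Such maps describe a stochastic collapse, with outcome $c$, whose average is the given dynamics.

Sufficiency is part (b). For necessity, write $\mathcal E(\tau)=\Tr_2(\Gamma\tau\Gamma^\dagger)$ for an isometry $\Gamma$ into $\mathcal H$ tensored with an auxiliary space, which need have no physical existence. Take the Schmidt decomposition $\Gamma\Psi=\sum_i\sqrt{\lambda_i}\,\ket{i}\ket{i'}$. Following the usual steering construction [27], define $E'_c$ by $\bra{j'}E'_c\ket{i'}=\bra{i}E_c\ket{j}$, and add the projection onto the complement of the $\ket{i'}$ to one of them. The maps $\mathcal E_c(\tau)=\Tr_2[(1\otimes E'_c)\Gamma\tau\Gamma^\dagger]$ are completely positive, sum to $\mathcal E$, and send $\ket{\Psi}\bra{\Psi}$ to $\sqrt\rho\,E_c\sqrt\rho$. This proves (\ref{inst}).

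4. \textit{Each bit of fact costs a bit of entropy.} Equation (\ref{exact}) can be written $p(c,k)=\Tr(E_c\sqrt\rho\,\Pi_k\sqrt\rho)$. So $C$ is distributed like the result of a measurement on an ensemble, labelled by $k$, whose average is $\rho$. Holevo's theorem [28] bounds the mutual information between such a label and result by the von Neumann entropy of the average:
\begin{equation}
I(C:K)\le-\Tr\rho\log\rho .
\end{equation}
If L started in a pure state, the right side is the entropy generated by the non-unitary dynamics.

5. \textit{Three measures of determinacy have exact optimal values.} Let $\mathcal H$ be finite-dimensional, and let $\rho$ have eigenvalues $\lambda_i$ and eigenvectors $\ket{i}$.

The greatest probability that the reading agrees with a prior value is
\begin{equation}\label{agree}
\max\Pr(C=K)=\max\big\{\|\sqrt\rho\sqrt\tau\|_1^2:\ \tau\text{ a collapsed state}\big\}.
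\end{equation}
Suppose instead that $C$ may take the extra value `none', but must equal $K$ whenever it does not. The greatest fraction of runs that have a value is
\begin{equation}\label{frac}
\max\Pr(C\ne\text{none})=\max\{\Tr\tau:\ \tau\text{ collapsed},\ 0\le\tau\le\rho\}.
\end{equation}
Finally, let the pointer have real positions $x_k$, put $Q=\sum_kx_k\Pi_k$, and let $C$ be real. The least mean square distance between a prior position and the one observed is
\begin{equation}\label{mse}
\min\Ex(C-x_K)^2=\sum_{\lambda_i+\lambda_j>0}\frac{(\lambda_i-\lambda_j)^2}{2(\lambda_i+\lambda_j)}\,|\bra{i}Q\ket{j}|^2 .
\end{equation}

The first two quantities are single-laboratory counterparts of the two measures of Moreno et al.\ [15], now evaluated for every state and against all experiments. The right sides are known solutions of optimization problems over quantum ensembles. They are the fidelity formula of Coles [29], the complement of the coherence weight [30], and a quarter of the quantum Fisher information [31, 32]. What the theorem adds is that they are also the optima over all added variables. For completeness, here are the derivations.

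For (\ref{agree}), let $\tau$ be a collapsed state and $U$ a unitary. Since $\sqrt\tau$ is block diagonal, the Cauchy--Schwarz inequality gives
\[
|\Tr U\sqrt\rho\sqrt\tau|^2\le\sum_k\|\Pi_kU\sqrt\rho\,\Pi_k\|_2^2 .
\]
The right side is $\Pr(C=K)$ for $E_k=U^\dagger\Pi_kU$, and the maximum of the left side over $U$ is $\|\sqrt\rho\sqrt\tau\|_1^2$. Conversely, given an ensemble with $\Pr(C=K)=\gamma>0$, put $\tau_k=\Pi_k\sigma_k\Pi_k/\gamma$ and $\tau=\sum_k\tau_k$. The root fidelity is jointly concave and homogeneous, so
\[
\|\sqrt\rho\sqrt\tau\|_1\ge\sum_k\|\sqrt{\sigma_k}\sqrt{\tau_k}\|_1=\gamma^{-1/2}\sum_k\Tr\sigma_k\Pi_k=\sqrt\gamma .
\]

For (\ref{frac}), argue as in consequence 1, with $\tau=\rho-\sigma_{\rm none}$.

For (\ref{mse}), put $H=\sum_cc\,E_c$. Then $\sum_cc^2E_c\ge H^2$, with equality when the $E_c$ are the spectral projections of $H$. So we must minimize $\Tr(\rho Q^2-2H\sqrt\rho\,Q\sqrt\rho+\rho H^2)$ over Hermitian $H$. Minimizing entry by entry gives $H_{ij}=2\sqrt{\lambda_i\lambda_j}\,Q_{ij}/(\lambda_i+\lambda_j)$, and substitution gives (\ref{mse}).

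\medskip
Let us apply these formulas to Bohr's diaphragm. Let $\Psi$ be the equal superposition of $M$ positions, and suppose that a collapse onto position has occurred with probability $1-v$, as in a model with a finite collapse rate. Then
\[
\rho=v\ket{\Psi}\bra{\Psi}+(1-v)\,1/M .
\]
One eigenvalue is $(1+(M-1)v)/M$, and the others are $(1-v)/M$. Averaging over permutations of the positions shows that $\tau$ may be taken proportional to the identity in (\ref{agree}) and (\ref{frac}). The three optimal values are therefore
\begin{gather*}
\max\Pr(C=K)=\frac{\big(\sqrt{1+(M-1)v}+(M-1)\sqrt{1-v}\,\big)^2}{M^2},\\[4pt]
\max\Pr(C\ne\text{none})=1-v,\qquad
\min\Ex(C-x_K)^2=\frac{Mv^2}{2+(M-2)v}\,\mathrm{Var}(Q).
\end{gather*}
The second formula says that no interpretation obeying (A1)--(A3) can give D an infallible position in a larger fraction of runs than the fraction in which collapse occurs. The first shows that fallible values are easier to obtain. With two positions and collapse in one run out of five, a prior value can agree with the reading four times out of five, and no more often. Using the collapse outcome when there is one, and guessing otherwise, achieves only three out of five.

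\head{6. Conclusion.}

Kastner argued that Complementarity cannot explain the determinacy of instruments, and that a real collapse could. Given absolute outcomes, Local Agency and the quantum predictions for later operations, this contrast can be replaced by an equivalence. The correlations that a recorded pointer can have with prior facts are exactly those supplied by the ensembles of its density operator. A faithful unitary measurement of a pure state supplies none, complete collapse supplies perfect correlation, and (\ref{agree})--(\ref{mse}) give the limits in between.

The result does not favor the transactional interpretation over other collapse theories, since it depends on the dynamics only through $\rho$. Nor does it say that the laboratory really occupies one of the states $\sigma_c$. It does fix how much determinacy any proposed dynamics can support, and it shows that neither added variables nor an appeal to the experimental context can increase that amount while the three assumptions are kept.

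\newpage
\noindent{\bf References}\bigskip

[1] Kastner R E. Beyond Complementarity. Preprint, 2016; in \textit{Quantum Structural Studies}, eds.\ Kastner R E, Jekni\'c-Dugi\'c J, Jaroszkiewicz G. World Scientific.

[2] Bohr N. Can Quantum-Mechanical Description of Physical Reality Be Considered Complete? \textit{Physical Review 48}, 696, 1935.

[3] Einstein A, Podolsky B, Rosen N. Can Quantum-Mechanical Description of Physical Reality Be Considered Complete? \textit{Physical Review 47}, 777, 1935.

[4] Dorato M, Faye J. Niels Bohr as a Physicist of Principle. arXiv:2609.04297, 2026.

[5] Bub J. \textit{Interpreting the Quantum World}. Cambridge University Press, 1997.

[6] Ghirardi G C, Rimini A, Weber T. Unified dynamics for microscopic and macroscopic systems. \textit{Physical Review D 34}, 470, 1986.

[7] Kastner R E. \textit{The Transactional Interpretation of Quantum Mechanics: The Reality of Possibility}. Cambridge University Press, 2012.

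[8] Fine A. Insolubility of the quantum measurement problem. \textit{Physical Review D 2}, 2783, 1970.

[9] Bacciagaluppi G. Insolubility from no-signalling. \textit{International Journal of Theoretical Physics 53}, 3465, 2014.

[10] Brukner \v{C}. A no-go theorem for observer-independent facts. \textit{Entropy 20}, 350, 2018.

[11] Bong K-W et al. A strong no-go theorem on the Wigner's friend paradox. \textit{Nature Physics 16}, 1199, 2020.

[12] Walleghem L. Foundational puzzles on quantum universality: From Wigner's friend to black holes. arXiv:2610.03979, 2026.

[13] Colbeck R, Renner R. No extension of quantum theory can have improved predictive power. \textit{Nature Communications 2}, 411, 2011.

[14] Leegwater G. An impossibility theorem for parameter independent hidden variable theories. \textit{Studies in History and Philosophy of Modern Physics 54}, 18, 2016.

[15] Moreno G, Nery R, Duarte C, Chaves R. Events in quantum mechanics are maximally non-absolute. \textit{Quantum 6}, 785, 2022.

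[16] Rivlin T, Engineer S, Baumann V. Emergence of Classicality in Wigner's Friend Scenarios. arXiv:2507.21221, 2025.

[17] Cavalcanti E G, Wiseman H M. Implications of Local Friendliness violation for quantum causality. \textit{Entropy 23}, 925, 2021.

[18] Gleason A M. Measures on the closed subspaces of a Hilbert space. \textit{Journal of Mathematics and Mechanics 6}, 885, 1957.

[19] Barnum H, Beigi S, Boixo S, Elliott M B, Wehner S. Local quantum measurement and no-signaling imply quantum correlations. \textit{Physical Review Letters 104}, 140401, 2010.

[20] DiVincenzo D P, Peres A. Quantum code words contradict local realism. \textit{Physical Review A 55}, 4089, 1997.

[21] Fitzsimons J, Vidick T. A multiprover interactive proof system for the local Hamiltonian problem. \textit{Proceedings of Innovations in Theoretical Computer Science}, 2015.

[22] Powers R T, St{\o}rmer E. Free states of the canonical anticommutation relations. \textit{Communications in Mathematical Physics 16}, 1, 1970.

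[23] Zurel M, Okay C, Raussendorf R. Hidden variable model for universal quantum computation with magic states on qubits. \textit{Physical Review Letters 125}, 260404, 2020.

[24] Buscemi F. All entangled quantum states are nonlocal. \textit{Physical Review Letters 108}, 200401, 2012.

[25] Brand\~ao F G S L, Harrow A W. Quantum de Finetti theorems under local measurements with applications. \textit{Communications in Mathematical Physics 353}, 469, 2017.

[26] Bohm D. A suggested interpretation of the quantum theory in terms of ``hidden'' variables, I and II. \textit{Physical Review 85}, 166 and 180, 1952.

[27] Hughston L P, Jozsa R, Wootters W K. A complete classification of quantum ensembles having a given density matrix. \textit{Physics Letters A 183}, 14, 1993.

[28] Holevo A S. Bounds for the quantity of information transmitted by a quantum communication channel. \textit{Problems of Information Transmission 9}, 177, 1973.

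[29] Coles P J. Unification of different views of decoherence and discord. \textit{Physical Review A 85}, 042103, 2012.

[30] Bu K, Anand N, Singh U. Asymmetry and coherence weight of quantum states. \textit{Physical Review A 97}, 032342, 2018.

[31] T\'oth G, Petz D. Extremal properties of the variance and the quantum Fisher information. \textit{Physical Review A 87}, 032324, 2013.

[32] Yu S. Quantum Fisher information as the convex roof of variance. arXiv:1302.5311, 2013.

\end{document}
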